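\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\chr}{char}

\begin{document}
\title{Graded $F$-modules and Local Cohomology over Singular Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

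\begin{abstract}
Let $R$ be an equidimensional positively graded algebra of dimension $d$ over
a field of any characteristic, let $\m$ be its homogeneous maximal ideal, let
$e$ be its embedding codimension and let $\delta$ be the dimension of its
non-smooth locus. Let $T$ be a composition of local cohomology functors with
homogeneous supports. We show that for $i\geqslant e+\delta+2$ the graded
module $H^i_\m(T(R))$ is a finite direct sum of modules $H^l_\m(R),$ with no
shift of degrees. For Cohen--Macaulay $R$ it is therefore $H^d_\m(R)^c.$ In
positive characteristic the same holds, with possibly infinite sums, for all
graded $F$-modules over $R.$ This extends the theorems of Y.~Zhang and of Ma
and W.~Zhang from polynomial rings to rings with arbitrary singularities.

The bound is sharp for all $e\geqslant1$ and $\delta\geqslant0$ in every
characteristic: there are complete intersections on which, for each smaller
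$i,$ some $H^i_\m(T(R))$ is infinite-dimensional in every degree.
\end{abstract}
\maketitle

\section{Introduction}

We fix a field $k,$ a polynomial ring $S=k[x_1,\cdots,x_n]$ whose variables
have positive degrees, and an equidimensional graded quotient $R=S/J$ of
dimension $d$ and codimension $e=n-d.$ The homogeneous maximal ideal of either
ring is denoted by $\m.$ We write $\Sing R$ for the locus where $R$ is not
smooth over $k,$ and $\delta$ for its dimension, with
$\dim\emptyset=-\infty.$ The letter $T$ always stands for a functor
$$T=H^{i_1}_{I_1}\circ\cdots\circ H^{i_s}_{I_s}\qquad(s\geqslant0),$$
where the ideals $I_1,\cdots,I_s$ are homogeneous.

By the work of Huneke and Sharp \cite{HS93} and of Lyubeznik
\cite{gL93,gL97}, the module $H^i_\m(T(S))$ is injective and Artinian. For the
standard grading and $\chr k>0,$ Y.~Zhang \cite{yZ12} determined its graded
structure: it is a direct sum of copies of $H^n_\m(S),$ the graded injective
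hull of $k$ with its socle placed in degree $-n$ (for $s=1$ see also
\cite{wZ11}). He deduced this from the same statement for graded $F$-modules
supported on $\m.$ Ma and W.~Zhang \cite{MZ14} removed the assumption on the
characteristic by means of Eulerian $D$-modules. Later refinements deal with
group actions \cite{LSW16}, with $\Ext$ and $\Tor$ \cite{PS19}, and with more
general coefficient rings \cite{tP22}.

These results concern polynomial rings. Over singular rings even finiteness
fails: Hartshorne \cite{rH70} showed that $H^2_{(x,y)}(R)$ is supported on $\m$
and has an infinite-dimensional socle when $R=k[x,y,u,v]/(xu-yv).$ This leads to
our question: {\it For which $i$ does Zhang's description of $H^i_\m(T(R))$
remain valid when $R$ is singular?} We prove in Theorem \ref{T:Main} that
there are integers $c_l\geqslant0,$ depending on $R$ and $T,$ such that
\begin{equation}\label{E:Intro}
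H^i_\m(T(R))\cong\bigoplus_{l=i}^{d}H^{d+i-l}_\m(R)^{c_l}
\qquad\text{for all } i\geqslant e+\delta+2
\end{equation}
as graded modules. In this range $H^i_\m(T(R))$ is thus Artinian, and it
vanishes in every degree in which all the $H^l_\m(R)$ vanish. If $R$ is
Cohen--Macaulay, it is $H^d_\m(R)^{c_i},$ and for $s=1$ the exponent is a
Lyubeznik number. If $R$ is Gorenstein, it is injective and its socle lies in
the single degree $a(R),$ the $a$-invariant of $R.$ For $R=S$ there is no
condition on $i,$ and \eqref{E:Intro} is the theorem of \cite{yZ12,MZ14}. For
an isolated hypersurface singularity the condition is $i\geqslant3,$ whatever
the dimension and the degree. The dependence on the codimension resembles that
in Barth's theorem \cite{wB70}.

Theorem \ref{T:Main} also allows coefficients in a finitely generated module,
and it replaces $e+\delta$ by an intrinsic invariant that can be smaller.
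Theorem \ref{T:F} is the version for graded $F$-modules, and Theorem
\ref{T:Zero} treats modules $H^j_I(R)$ with zero-dimensional support.

One would like \eqref{E:Intro} to hold on a larger range, at least for complete
intersections. Theorem \ref{T:Sharp} shows that it does not: for all
$e\geqslant1$ and $\delta\geqslant0,$ both the Artinian property and the bound
on degrees can fail for every $i\leqslant e+\delta+1.$ For cones over smooth
complex hypersurfaces of dimension at least two, with coefficients in arbitrary
$D$-modules, Theorem \ref{T:Hyp} gives the exact range for each ring. Among the
singular ones, the condition $i\geqslant3$ can be relaxed only for quadrics in
an odd number of variables.

The proof uses the polynomial case as an input. Away from $\Sing R$ we write
$T(R)$ as $\Tor^S_e(R,\N)$ for a $D$-module $\N$ over $S,$ in the manner of
Kashiwara's equivalence. The other modules $\Tor^S_b(R,\N)$ are then controlled
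by a reduction to the diagonal (Theorem \ref{T:Diag}). The idea that local
cohomology along the diagonal governs $D$-modules on a singular variety is
taken from Ben-Zvi and Nevins \cite{BN04}, who studied the Cohen--Macaulay
varieties for which it is concentrated in one degree.

\section{Preliminaries}

Ideals of $R$ are identified with their preimages in $S,$ so a functor $T$ over
$R$ can also be applied to $S$-modules. Maps between graded modules preserve
degrees unless we say otherwise, and $L^{(c)}$ is the direct sum of $c$ copies
of $L$ for a cardinal $c.$ A $D$-module is a left module over the ring of all
$k$-linear differential operators of $S.$ This ring is generated over $S$ by the
divided powers $\partial^{[\alpha]},$ $\alpha\in\mathbb{N}^n.$

If $\chr k=p>0,$ let $F_R$ and $F_S$ denote base change along the Frobenius
maps of $R$ and $S,$ graded by $\deg(r\otimes u)=\deg r+p\deg u.$ The definition
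of \cite{yZ12} makes sense over $R$ as well as over $S.$

\begin{definition}
A graded $F$-module over $R$ is a graded $R$-module $\M$ together with an
isomorphism of graded modules $\theta:\M\to F_R(\M).$
\end{definition}

\begin{definition}\label{D:Adm}
A graded $S$-module $\N$ is admissible if one of the following holds:
\begin{enumerate}
\item[(a)] $\N=T(S)$ for some functor $T$ over $S;$
\item[(b)] $\chr k>0$ and $\N$ is a graded $F$-module over $S;$
\item[(c)] $\chr k=0,$ the grading is standard, and $\N$ is Eulerian, that is,
a graded $D$-module on whose $j$-th component $\sum x_i\partial_i$ acts by $j.$
\end{enumerate}
\end{definition}

Admissible modules are $D$-modules, and each of the three classes is stable
under the functors $T$ \cite{gL93,gL97,yZ12,MZ14}. We need the polynomial case
in the following form.

\begin{theorem}[\cite{yZ12,MZ14}]\label{T:Poly}
If $\N$ is admissible, then $H^l_\m(\N)\cong H^n_\m(S)^{(c_l(\N))}$ for some
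cardinals $c_l(\N).$ They are finite in case \textup{(a)}.
\end{theorem}
\begin{proof}
For the standard grading this is \cite[Theorems 3.3 and 3.4]{yZ12} and
\cite[Theorem 5.6 and Corollary 5.7]{MZ14}. For any grading, $H^l_\m(\N)$ is
injective in cases (a) and (b), and Artinian in case (a) \cite{gL93,gL97}. So
it is a direct sum of shifts $H^n_\m(S)(t)$ by \cite[Theorem 3.6.3]{BH93}. Map
$S$ to the standard graded ring $S'=k[y_1,\cdots,y_n]$ by
$x_i\mapsto y_i^{\deg x_i}.$ This flat base change preserves the classes (a)
and (b), and takes $H^n_\m(S)(t)$ to $H^n_{(y)}(S')(t).$ Hence only $t=0$
occurs.
\end{proof}

For a homogeneous ideal $I,$ the numbers
$\lambda_{l,j}(S/I)=c_l(H^{n-j}_I(S))$ are the Lyubeznik numbers of $S/I$ at
$\m$ \cite{gL93}.

\begin{lemma}\label{L:Split}
Let $C$ be a bounded complex of graded $S$-modules with
$H^l(C)\cong H^n_\m(S)^{(c_l)}$ for all $l.$ Then for every graded $S$-module
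$N,$
$$H^t(N\Lot_SC)\cong\bigoplus_lH^{t+n-l}_\m(N)^{(c_l)}.$$
\end{lemma}
\begin{proof}
The cohomology modules of $C$ are $^*$injective, so $C$ is quasi-isomorphic to
$\bigoplus_lH^l(C)[-l].$ Now use $H^n_\m(S)\simeq\RG_\m(S)[n]$ and
$N\Lot_S\RG_\m(S)\simeq\RG_\m(N).$
\end{proof}

Let $\Sigma\subseteq\Spec R$ be closed and homogeneous. Two graded $S$-modules
$K$ and $K'$ are \emph{equivalent off $\Sigma$}, written $K\sim K',$ if they are
joined by a zigzag of maps with kernels and cokernels supported on $\Sigma.$
Equivalently, they become isomorphic in the quotient of the category of graded
modules by the subcategory of those supported on $\Sigma.$ Functors that commute
with localization, such as $T$ and $-\otimes_S\M,$ preserve $\sim.$

We will often use Grothendieck's vanishing theorem in this form: if
$\dim S/\p<a$ for all $\p$ in the support of a module $L,$ then $H^a_\m(L)=0.$

\begin{lemma}\label{L:Sim}
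If $K\sim K'$ and both modules are supported on a closed set $V,$ then
$H^i_\m(K)\cong H^i_\m(K')$ for $i\geqslant\dim(\Sigma\cap V)+2.$
\end{lemma}
\begin{proof}
Let $U=\Spec S\setminus\Sigma.$ The graded modules $\Gamma(U,\widetilde K)$ and
$\Gamma(U,\widetilde{K'})$ are isomorphic. They are supported on $V,$ since
$\Gamma(U,\widetilde K)$ embeds in a finite sum of localizations of $K.$ So the
kernel and cokernel of $K\to\Gamma(U,\widetilde K)$ are supported on
$\Sigma\cap V,$ and this map induces an isomorphism on $H^i_\m$ in the stated
range. The same applies to $K'.$
\end{proof}

The range in our results is determined by the following invariant.

\begin{definition}
Let $\Delta$ be the kernel of the multiplication map $R\otimes_kR\to R.$ For
$\p\in\Spec R$ with preimage $\mathfrak P$ in $R\otimes_kR,$ let $d+\gamma(\p)$
be the largest $t$ such that $H^t_\Delta$ is nonzero on some
$(R\otimes_kR)_{\mathfrak P}$-module. For $W\subseteq\Spec R$ set
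$$\rho(W)=\sup\{\,\dim R/\p+\gamma(\p)\mid\p\in W\,\}.$$
\end{definition}

Every minimal prime of $\Delta$ has height $d,$ and $\Delta$ is generated by $n$
elements. Therefore
$$0\leqslant\gamma(\p)\leqslant e,\qquad\text{and}\qquad
\dim W\leqslant\rho(W)\leqslant\dim W+e\quad\text{for closed }W.$$

\begin{example}
If $R$ is smooth at $\p,$ then $\Delta_{\mathfrak P}$ is generated by $d$
elements, so $\gamma(\p)=0.$ If $\chr k=p$ and
$R=k[x_1,\cdots,x_d,z]/(z^p-f(x)),$ then $\Delta$ is generated up to radical by
$d$ elements, so $\gamma$ vanishes at the singular points too.
\end{example}

\begin{definition}
Let $N$ be a finitely generated graded $R$-module. A closed homogeneous set
$\Sigma\subseteq\Spec R$ is exceptional for $N$ if for every $\p\notin\Sigma$ we
have $\gamma(\p)=0$ and $N_\p$ is zero or maximal Cohen--Macaulay over $R_\p.$
\end{definition}

The union of $\Sing R$ and the non-free locus of $N$ is always exceptional for
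$N.$

\section{The Main Result}

We begin with the vanishing theorem on which the argument rests. Gradings play
no role in it.

\begin{theorem}\label{T:Diag}
Let $\N$ be a $D$-module supported on $\Spec R,$ let $N$ be an $R$-module and
let $\p\in\Spec R.$ Then $\Tor^S_b(N,\N)_\p=0$ for $b<e-\gamma(\p).$
\end{theorem}
\begin{proof}
Write $P=S\otimes_kS=k[x,y]$ and $z_i=y_i-x_i.$ The module $B=H^n_{(z)}(P)$ is
free on the inverse monomials $z^{-\alpha-1},$ $\alpha\in\mathbb{N}^n,$ both
over $k[x]$ and over $k[y].$ Consider the Taylor map
$$\varepsilon:B\otimes_{k[y]}\N\to B\otimes_{k[x]}\N,\qquad
\eta\otimes u\mapsto\sum_\alpha z^\alpha\eta\otimes\partial^{[\alpha]}u.$$
The sum is finite. The map is well defined by the Leibniz rule and the identity
$g(y)=\sum_\alpha(\partial^{[\alpha]}g)(x)z^\alpha,$ and it is $P$-linear. As
vector spaces both sides are $\bigoplus_\alpha z^{-\alpha-1}\otimes\N,$ and
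$\varepsilon$ is the identity plus terms that lower $|\alpha|.$ Thus
$\varepsilon$ is bijective. In particular $B\otimes_{k[y]}\N,$ viewed as a
$k[x]$-module, is a direct sum of copies of $\N.$

The $P$-module $S\otimes_k\N=\N[z]$ has local cohomology with support in $(z)$
only in degree $n,$ where it equals $B\otimes_{k[y]}\N.$ Take a free resolution
of $N$ of finite length over $S=k[x]$ and tensor it over $k$ with $\N.$ This
gives isomorphisms of $k[x]$-modules
\begin{equation}\label{E:Diag}
H^{n-b}_{(z)}(N\otimes_k\N)\cong\Tor^{k[x]}_b(N,B\otimes_{k[y]}\N)
\cong\bigoplus_\alpha\Tor^S_b(N,\N).
\end{equation}
The left side is $(z)$-power torsion, so localizing it at $\p$ over $k[x]$ is
the same as localizing it at the preimage of $\p$ in $P.$ Moreover
$N\otimes_k\N$ is the union of the modules $N\otimes_k(0:_\N J^t),$ each of
which has a finite filtration by $R\otimes_kR$-modules. Hence the localization
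of \eqref{E:Diag} at $\p$ vanishes when $n-b>d+\gamma(\p).$
\end{proof}

For a finitely generated graded $R$-module $N$ put $\Phi_N=\Tor^S_e(N,-).$

\begin{lemma}\label{L:Phi}
Let $\Sigma$ be exceptional for $N,$ and let $\N$ be admissible and supported on
$\Spec R.$ Then
\begin{enumerate}
\item $\Tor^S_b(N,\N)$ is supported on $\Sigma$ for $b\neq e;$
\item $T(\Phi_N(\N))\sim\Phi_N(T(\N))$ for every $T;$
\item $N\sim\Phi_N(H^e_J(S)).$
\end{enumerate}
\end{lemma}
\begin{proof}
For $b<e,$ (1) follows from Theorem \ref{T:Diag}. For $b>e$ it follows from the
Auslander--Buchsbaum formula, since $\dim S_\p-\dim R_\p=e$ for all
$\p\in\Spec R.$

Tensor a graded free resolution of $N$ with the \v{C}ech complex of $\N$ on
homogeneous generators of an ideal $I.$ The two spectral sequences of this
double complex have terms
$$H^a_I(\Tor^S_b(N,\N))\qquad\text{and}\qquad\Tor^S_b(N,H^a_I(\N))$$
in total degree $a-b.$ By (1), applied to $\N$ and to the $H^a_I(\N),$ the terms
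with $b\neq e$ are supported on $\Sigma.$ So
$H^a_I(\Phi_N(\N))\sim\Phi_N(H^a_I(\N)),$ and (2) follows by induction on $s.$

For (3), use the same double complex with $S$ and $J$ in place of $\N$ and $I.$
The first spectral sequence has the single term $N,$ in total degree $0.$ In the
second, (1) applies to the modules $H^a_J(S),$ and only the terms with $b=e$
survive off $\Sigma.$
\end{proof}

For a functor $T$ over $R$ let $V_T=V(I_1+\cdots+I_s)\subseteq\Spec R.$

\begin{theorem}\label{T:Key}
Let $\Sigma$ be exceptional for $N,$ let $\N$ be admissible and supported on
$\Spec R,$ and let $K$ be a graded $R$-module with $K\sim\Phi_N(\N).$ Put
$c_l=c_l(T(\N)).$ Then
$$H^i_\m(T(K))\cong\bigoplus_{l=i}^dH^{d+i-l}_\m(N)^{(c_l)}
\qquad\text{for } i\geqslant\rho(\Sigma\cap V_T)+2.$$
\end{theorem}
\begin{proof}
Write $\rho=\rho(\Sigma\cap V_T)$ and $\N'=T(\N).$ Lemmas \ref{L:Phi}(2) and
\ref{L:Sim} give $H^i_\m(T(K))\cong H^i_\m(\Phi_N(\N')).$ Consider the spectral
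sequence
$$E_2^{a,-b}=H^a_\m(\Tor^S_b(N,\N'))\Longrightarrow H^{a-b}(N\Lot_S\RG_\m(\N')).$$
Let $b\neq e$ and let $\p$ be in the support of $\Tor^S_b(N,\N').$ Then
$\p\in\Sigma\cap V_T$ by Lemma \ref{L:Phi}(1), and $\gamma(\p)\geqslant e-b$ by
Theorem \ref{T:Diag}. Hence $\dim R/\p\leqslant\rho-e+b.$ It follows that every
nonzero term with $b\neq e$ has total degree $a-b\leqslant\rho-e.$

The term $E_2^{i,-e}$ has total degree $i-e\geqslant\rho-e+2.$ So all
differentials into or out of it vanish, and all other terms of the same total
degree are zero. Thus
$$H^i_\m(\Phi_N(\N'))\cong H^{i-e}(N\Lot_S\RG_\m(\N'))
\cong\bigoplus_lH^{i-e+n-l}_\m(N)^{(c_l)}$$
by Theorem \ref{T:Poly} and Lemma \ref{L:Split}. Since $N$ and $\N'$ are
supported in dimension at most $d=n-e,$ only the $l$ with
$i\leqslant l\leqslant d$ contribute.
\end{proof}

We first apply this to $F$-modules. For $R=S,$ $s=0$ and $i=0,$ the next
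statement contains \cite[Theorem 3.3]{yZ12}. The lifting in its proof is the
usual direct image of an $F$-module under a closed embedding; compare
\cite[Section 3]{gL97}.

\begin{theorem}\label{T:F}
Let $\chr k=p>0$ and let $\M$ be a graded $F$-module over $R.$ For every $T$
there are cardinals $c_l$ such that
$$H^i_\m(T(\M))\cong\bigoplus_{l=i}^dH^{d+i-l}_\m(R)^{(c_l)}$$
for $i\geqslant\rho(V_T\cap\Sing R)+2,$ and in particular for
$i\geqslant e+\delta+2.$
\end{theorem}
\begin{proof}
Take $\Sigma=\Sing R.$ By Theorem \ref{T:Key} it is enough to find a graded
$F$-module $\N$ over $S,$ supported on $\Spec R,$ with $\M\sim\Phi_R(\N).$

Let $W=\Ext^e_S(R,S)$ and $L=W\otimes_S\M.$ The surjection $S/J^{[p]}\to R$
induces a map $W\to F_S(W).$ As $W$ is killed by $J$ and
$F_R(\M)=F_S(\M)/JF_S(\M),$ we get a map
$$L\xrightarrow{1\otimes\theta}W\otimes_SF_R(\M)=W\otimes_SF_S(\M)
\longrightarrow F_S(W)\otimes_SF_S(\M)=F_S(L).$$
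The limit $\N$ of $L\to F_S(L)\to F^2_S(L)\to\cdots$ is a graded $F$-module over
$S$ supported on $\Spec R.$

We claim that $L\to(0:_\N J)$ is bijective at each
$\p\in\Spec R\setminus\Sigma.$ Localize at $\p$ and let $q=p^t.$ Now $R$ is
regular, $J$ is generated by a regular sequence $g_1,\cdots,g_e,$ and
$W\cong R.$ In the exact sequence
\begin{equation}\label{E:Frob}
0\longrightarrow S/J\xrightarrow{(g_1\cdots g_e)^{q-1}}S/J^{[q]}
\xrightarrow{(g_1,\cdots,g_e)}(S/J^{[q]})^e
\end{equation}
all terms, images and cokernels have finite filtrations with factors $S/J.$
Indeed, \eqref{E:Frob} comes by flat base change from a sequence of modules of
finite length over $\mathbb{F}_p[g_1,\cdots,g_e]_{(g_1,\cdots,g_e)}.$ View these
modules over $R$ through the $q$-th power map $S/J\to S/J^{[q]}.$ They are then
flat, because the Frobenius map of a regular ring is flat. So \eqref{E:Frob}
stays exact after tensoring with $\M,$ and it becomes
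$$0\longrightarrow F^t_R(\M)\longrightarrow F^t_S(\M)
\xrightarrow{(g_1,\cdots,g_e)}F^t_S(\M)^e.$$
Under $W\cong R,$ the map $L\to F^t_S(L)$ is the isomorphism $\M\cong F^t_R(\M)$
given by $\theta,$ followed by the first map here. So it identifies $L$ with the
annihilator of $J$ in $F^t_S(L).$ The claim follows on passing to the limit.

Where $J$ is generated by a regular sequence, the Koszul complex identifies
$\Phi_R$ with the annihilator of $J.$ By the claim, the natural map
$$\Phi_R(W)\otimes_S\M\longrightarrow\Phi_R(L)\longrightarrow\Phi_R(\N)$$
is therefore bijective off $\Sigma.$ For $\M=R$ we have $\N=H^e_J(S),$ so
$\Phi_R(W)\sim R$ by Lemma \ref{L:Phi}(3). For general $\M$ we conclude that
$\M\sim\Phi_R(W)\otimes_S\M\sim\Phi_R(\N).$
\end{proof}

We return to an arbitrary field. Statement \eqref{E:Intro} is the case $N=R,$
$\Sigma=\Sing R$ of the following theorem, since
$\rho(\Sing R)\leqslant e+\delta.$

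\begin{theorem}\label{T:Main}
For every $T$ over $R$ there are integers $c_l\geqslant0$ such that, for every
finitely generated graded $R$-module $N$ and every $\Sigma$ exceptional for $N,$
$$H^i_\m(T(N))\cong\bigoplus_{l=i}^dH^{d+i-l}_\m(N)^{c_l}
\qquad\text{for } i\geqslant\rho(\Sigma\cap V_T)+2.$$
If $R$ is Cohen--Macaulay and $i\geqslant e+\delta+2,$ then
$H^i_\m(T(R))\cong H^d_\m(R)^{c_i},$ and for every homogeneous ideal
$I\subseteq\m$ of $R,$
$$H^i_\m(H^{d-j}_I(R))\cong H^d_\m(R)^{\lambda_{i,j}(R/I)}.$$
\end{theorem}
\begin{proof}
By Lemma \ref{L:Phi}(3), Theorem \ref{T:Key} applies to $K=N$ and
$\N=H^e_J(S).$ The numbers $c_l=c_l(T(H^e_J(S)))$ are finite by Theorem
\ref{T:Poly}. If $N=R$ is Cohen--Macaulay, only the summand with $l=i$ remains.

For $a\neq e$ the module $H^a_J(S)$ is supported on $\Sing R.$ The spectral
sequence $H^b_I(H^a_J(S))\Rightarrow H^{a+b}_I(S)$ thus shows that
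$H^{d-j}_I(H^e_J(S))$ and $H^{n-j}_I(S)$ are equivalent off $\Sing R.$ By Lemma
\ref{L:Sim}, for $T=H^{d-j}_I$ and $i\geqslant\delta+2$ we get
$c_i=\lambda_{i,j}(R/I).$
\end{proof}

If the gradings are dropped, the same proof applies to ideals $I_1,\cdots,I_s$
that are not homogeneous, and gives the isomorphisms of Theorem \ref{T:Main} as
ungraded modules.

For singular $R$ the case $i=0$ lies outside the range of Theorem \ref{T:Main}.
Modules with zero-dimensional support can still be described, provided that
they occur far enough above the last local cohomology module with larger
support.

\begin{theorem}\label{T:Zero}
Assume that $R_\p$ is a complete intersection for all $\p\neq\m.$ Let
$I\subseteq\m$ be a homogeneous ideal such that $H^l_I(R)$ is supported on $\m$
for all $l>t.$ Then for every graded $R$-module $N$ and every
$j>t+\max_\p\gamma(\p),$ in particular for every $j>t+e,$
$$H^j_I(N)\cong\bigoplus_{l\geqslant0}H^{j+l}_\m(N)^{\lambda_{0,l}(R/I)}.$$
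\end{theorem}
\begin{proof}
Let $\p\neq\m$ and $l>t.$ The hypothesis implies that $H^l_I$ vanishes on all
$R_\p$-modules, and hence on the $J$-power torsion module $H^e_J(S)_\p.$ Also
$H^a_J(S)_\p=0$ for $a\neq e.$ So for $a>t+e$ the module $H^a_I(S)$ is supported
on $\m,$ and by Theorem \ref{T:Poly} it is a sum of $\lambda_{0,n-a}(R/I)$
copies of $H^n_\m(S).$

Let $C'$ and $C''$ be the truncations of $\RG_I(S)$ in degrees $\leqslant t+e$
and $>t+e.$ By Theorem \ref{T:Diag}, $N\Lot_SC'$ has no cohomology above degree
$t+\max\gamma.$ Therefore, by Lemma \ref{L:Split},
$$H^j_I(N)\cong H^j(N\Lot_SC'')\cong
\bigoplus_{a>t+e}H^{j+n-a}_\m(N)^{\lambda_{0,n-a}(R/I)}.$$
For $a\leqslant t+e$ we have $j+n-a>d,$ so the restriction on $a$ can be
omitted.
\end{proof}

\section{Sharpness}

The examples below are complete intersections containing a linear space with
ample conormal bundle. For $e=2$ and $r=4$ these bundles are of the kind
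considered by Gieseker; see \cite[Example 6.3.17]{rL04}. Recall that if
$\mathcal C$ is an ample bundle on a projective variety and $\mathcal L$ is a
line bundle, then $\Sym^t\mathcal C\otimes\mathcal L$ is globally generated and
has no higher cohomology for $t\gg0.$ This holds in every characteristic
\cite{rH66}.

\begin{lemma}\label{L:CI}
Let $k$ be infinite, $e\geqslant1$ and $r\geqslant2e.$ There is a smooth
complete intersection $X\subset\PP^{r+e}$ of $e$ hypersurfaces of degree at
least $3$ that contains a linear space $Z\cong\PP^e$ whose conormal bundle in
$X$ is ample.
\end{lemma}
\begin{proof}
Use coordinates $x_1,\cdots,x_r,y_0,\cdots,y_e$ and let $Z=V(x_1,\cdots,x_r).$
Let $A(y)$ be a general $e\times r$ matrix of forms of degree $r$ in $y.$ Over
the algebraic closure of $k$ it has the following two properties.

First, $A$ has rank $e$ at every point of $Z,$ because the matrices of smaller
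rank have codimension $r-e+1>\dim Z.$

Second, for every $x\neq0$ the $e$ forms $A(y)x$ have finitely many common zeros
in $Z.$ Indeed, if $e$ forms have infinitely many common zeros, then one of them
vanishes on a positive-dimensional component of the zero set of the preceding
ones. This imposes at least $r+1$ linear conditions on a form of degree $r.$ For
fixed $x\neq0$ the map $A\mapsto Ax$ is linear and surjective, and $x$ varies in
$\PP^{r-1}.$ So the matrices that fail have codimension at least $2.$

By the first property, the cokernel $\mathcal E$ of the transposed map
$\OO_Z(-r)^e\to\OO_Z^r$ is a vector bundle. By the second,
$\PP(\mathcal E)=\{A(y)x=0\}\subset Z\times\PP^{r-1}$ is finite over
$\PP^{r-1},$ so its tautological class $\xi$ is ample. Let $H$ be the hyperplane
class of $Z,$ choose $\mu\geqslant1$ with $\mu\xi-H$ ample, and let
$\varphi:Z\to Z$ raise the coordinates to the $\mu$-th power. The pullback of
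$\mu\xi-H$ under the finite map $\PP(\varphi^*\mathcal E)\to\PP(\mathcal E)$ is
$\mu$ times the tautological class of $\mathcal C=(\varphi^*\mathcal E)(-1).$
Hence $\mathcal C$ is ample.

Define $X$ by the forms
$$f_i=\sum_ja_{ij}(y_0^\mu,\cdots,y_e^\mu)\,x_j+g_i\qquad(1\leqslant i\leqslant e),$$
where $A=(a_{ij})$ and the $g_i$ are general forms of degree
$\mu r+1\geqslant3$ in $(x_1,\cdots,x_r)^2.$ Along $Z$ the Jacobian matrix has
rank $e,$ and the conormal bundle of $Z$ in $X$ is $\mathcal C.$ At a point
outside $Z$ the $1$-jets of the $g_i$ can be prescribed arbitrarily. So the
$f_i$ vanish there with Jacobian rank less than $e$ only for a set of choices of
codimension $e+(r+1)>\dim\PP^{r+e}.$ Thus $X$ is smooth of codimension $e.$
\end{proof}

\begin{theorem}\label{T:Sharp}
Let $k$ be an infinite field, and let $e\geqslant1,$ $\delta\geqslant0$ and
$d\geqslant2e+\delta+1.$ There is a standard graded normal complete intersection
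$R$ of dimension $d$ and embedding codimension $e,$ with $\dim\Sing R=\delta,$
that has the following property. For every $i$ with
$0\leqslant i\leqslant e+\delta+1$ there is a $T$ such that every graded
component of $H^i_\m(T(R))$ is infinite-dimensional. For $i=e+\delta+1$ one can
take $s=1.$

If $\delta=0,$ there are also $I$ and $t$ as in Theorem \ref{T:Zero} such that
every graded component of $H^{t+e}_I(R)$ is infinite-dimensional.
\end{theorem}
\begin{proof}
Suppose first that $\delta=0.$ Take $Z\subset X$ from Lemma \ref{L:CI} with
$r=d-1,$ and let $R$ be the homogeneous coordinate ring of $X.$ It is a complete
intersection of dimension at least $3$ with $\Sing R=\{\m\},$ so it is normal.
Let $I=(x_1,\cdots,x_r),$ an ideal of height $h=r-e,$ and let $K=H^h_I(R).$

The sheaf of $K$ on $X$ is the increasing union of the sheaves
$\mathcal K_t=\mathcal{E}xt^h(\OO_X/\mathcal I_Z^{t+1},\OO_X),$ and
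$$\mathcal G_t=\mathcal K_t/\mathcal K_{t-1}\cong
(\Sym^t\mathcal C\otimes\det\mathcal C)^\vee,$$
where $\mathcal C$ is the conormal bundle. Fix $j\in\mathbb{Z}.$ Since
$\mathcal C$ is ample, Serre duality on $Z$ gives $H^{e-1}(\mathcal G_t(j))=0$
and $H^e(\mathcal G_t(j))\neq0$ for $t\gg0.$ All these sheaves are supported in
dimension $e,$ so for $t\gg0$ the sequence
$$0\to H^e(\mathcal K_{t-1}(j))\to H^e(\mathcal K_t(j))\to
H^e(\mathcal G_t(j))\to0$$
is exact. Hence $Q=H^{e+1}_\m(K)$ has the infinite-dimensional component
$Q_j=\varinjlim H^e(\mathcal K_t(j))$ in every degree $j.$

Away from $\m$ the ideal $I$ is locally generated by a regular sequence, so
$H^b_I(R)$ is supported on $\m$ for $b\neq h.$ The spectral sequence
$H^a_\m(H^b_I(R))\Rightarrow H^{a+b}_\m(R)$ gives a map $H^{h+e}_I(R)\to Q$
whose cokernel is a subquotient of the Artinian module $H^d_\m(R).$ This proves
the last assertion, with $t=h.$

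To reach smaller $i,$ put $K_0=K$ and $K_{l+1}=H^1_{(y_l)}(K_l)$ for
$0\leqslant l\leqslant e.$ At a prime $\p\neq\m$ containing
$I+(y_0,\cdots,y_l),$ minimal generators of $I_\p$ followed by $y_0,\cdots,y_l$
form a regular sequence, so $y_l$ is a nonzerodivisor on $(K_l)_\p.$ Thus
$H^0_{(y_l)}(K_l)$ is supported on $\m.$ The exact sequence
$$0\to K_l/H^0_{(y_l)}(K_l)\to(K_l)_{y_l}\to K_{l+1}\to0$$
now gives $H^i_\m(K_{l+1})\cong H^{i+1}_\m(K_l)$ for $i\geqslant0.$ So
$H^{e+1-l}_\m(K_l)\cong Q$ for $0\leqslant l\leqslant e+1.$

For $\delta>0,$ construct the ring above in dimension $d-\delta$ and adjoin
variables $u_1,\cdots,u_\delta.$ For $0\leqslant a\leqslant\delta,$ the module
$K_l\otimes_kH^a_{(u_1,\cdots,u_a)}(k[u])$ has the form $T(R)$ over the new
ring. By the K\"unneth formula its local cohomology at $\m$ in degree
$(e+1-l)+(\delta-a)$ is $Q\otimes_kH^\delta_{(u)}(k[u]).$
\end{proof}

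There is also a general obstruction. Whenever the dimension inequality for
intersections fails in $R,$ the isomorphism \eqref{E:Intro} fails too.

\begin{theorem}\label{T:Serre}
Let $R$ be a normal Cohen--Macaulay domain. Let $\p$ and $\q$ be homogeneous
primes with $a=\dim R/\p$ and $b=\dim R/\q,$ and suppose that
$$t=a+b-d>\dim R/(\p+\q).$$
Then for some $i\geqslant t+1$ the module $H^i_\m(H^{d-a}_\p(R))$ is not a
direct sum of copies of $H^d_\m(R).$
\end{theorem}
\begin{proof}
Put $K=H^{d-a}_\p(R).$ The hypothesis forces $\q\neq0,$ so $a\geqslant t+1.$ We
have $H^j_\p(R)=0$ for $j<d-a.$ For $j>d-a,$ every prime in the support of
$H^j_\p(R)$ has height greater than $j.$ This follows from the
Hartshorne--Lichtenbaum theorem \cite[Theorem 8.2.1]{BS98}, as the local rings
of $R$ are analytically irreducible. Hence $H^{d-j}_\m(H^j_\p(R))=0$ for
$j\neq d-a.$ Since $H^d_\m(R)\neq0,$ the composition spectral sequence gives
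$H^a_\m(K)\neq0.$

Suppose that $H^i_\m(K)$ is a direct sum of copies of $H^d_\m(R)$ for all
$i\geqslant t+1.$ Because $H^d_\m(R)\Lot_RR/\q\simeq\RG_\m(R/\q)[d],$ the complex
$H^i_\m(K)[-i]\Lot_RR/\q$ has no cohomology above degree $i+b-d\leqslant t$ when
$t+1\leqslant i\leqslant a.$ For $i=a$ its cohomology in degree $t$ is nonzero.
For $i\leqslant t$ it has no cohomology above degree $t$ either, and for $i>a$
it is zero. The truncation triangle of $\RG_\m(K)$ at its top cohomology module
therefore gives
$$H^t(\RG_\m(K\Lot_RR/\q))\neq0.$$
But the cohomology of $K\Lot_RR/\q$ lies in degrees $\leqslant0$ and is
supported on $V(\p+\q),$ which has dimension less than $t.$ This contradicts
Grothendieck vanishing.
\end{proof}

\begin{example}
Let $R$ be defined by the $2\times2$ minors of a generic $2\times(e+1)$ matrix,
$e\geqslant1,$ with $\delta$ further variables adjoined. Then $d=e+\delta+2.$
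For the ideals of the two rows, $t=e+\delta>\delta=\dim R/(\p+\q).$ By Theorems
\ref{T:Serre} and \ref{T:Main}, the isomorphism \eqref{E:Intro} fails at
$i=e+\delta+1$ over any field.
\end{example}

So even for a prescribed dimension $d$ the bound $e+\delta+2$ is sharp when
$d=e+\delta+2$ or $d\geqslant2e+\delta+1.$ We do not know whether it can be
lowered for the values of $d$ in between, which exist only for $e\geqslant3.$

Finally let $k=\mathbb{C},$ let the grading be standard, and let
$\iota:X=\Proj R\to\PP^{n-1}$ be the embedding of a smooth variety. For a
quasi-coherent left $\mathcal D_X$-module $\mathcal M$ put
$\Gamma_*(\mathcal M)=\bigoplus_jH^0(X,\mathcal M(j)).$ The module
$\N=\Gamma_*(\iota_+\mathcal M)$ consists of the sections of the pullback of
$\iota_+\mathcal M$ to $\mathbb{A}^n\setminus\{0\}.$ It is Eulerian, because the
Euler field is tangent to the fibers over $\PP^{n-1}.$ Kashiwara's theorem
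\cite[Theorem 1.6.1]{HTT08} gives
$\mathbf{L}\iota^*\iota_+\mathcal M\simeq\mathcal M[e],$ so
$\Gamma_*(\mathcal M)\sim\Phi_R(\N)$ off $\{\m\}.$ Thus Theorem \ref{T:Key}
applies to $\Gamma_*(\mathcal M).$ For a hypersurface it says that
$H^i_\m(\Gamma_*(\mathcal M))$ is a direct sum of copies of $H^d_\m(R)$ for all
$i\geqslant3.$ We decide when this extends to $i=2.$

\begin{theorem}\label{T:Hyp}
Let $R=\mathbb{C}[x_1,\cdots,x_n]/(f)$ be standard graded, with $n\geqslant4,$
$\deg f\geqslant2$ and $X=\Proj R$ smooth. The following are equivalent:
\begin{enumerate}
\item $H^2_\m(\Gamma_*(\mathcal M))$ is a direct sum of copies of $H^d_\m(R)$
for every $\mathcal D_X$-module $\mathcal M;$
\item $\deg f=2$ and $n$ is odd.
\end{enumerate}
When they hold, $H^i_\m(T(R))$ is a finite direct sum of copies of $H^d_\m(R)$
for all $T$ and all $i\geqslant0.$
\end{theorem}
\begin{proof}
Assume (2), and write $f=\sum x_i^2$ and $\Lambda=\sum\partial_i^2.$ We claim
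that $f\N=\N$ for every Eulerian $\N$ supported on $V(f).$ Let $u\in\N_j$ with
$f^tu=0,$ and use induction on $t,$ the case $t=0$ being trivial. The usual
$\mathfrak{sl}_2$ relation gives
$$0=\Lambda f^tu=f^{t-1}(f\Lambda u+\kappa u),\qquad\kappa=2t(2j+2t-2+n).$$
By induction $f\Lambda u+\kappa u\in f\N.$ As $n$ is odd, $\kappa\neq0,$ and so
$u\in f\N.$

By the claim, $\Tor^S_b(R,\N)=0$ for $b\neq1$ and all such $\N.$ The spectral
sequences in the proof of Lemma \ref{L:Phi} then give actual isomorphisms
$R\cong\Phi_R(H^1_{(f)}(S))$ and
$H^i_\m(T(\Phi_R(\N)))\cong\Phi_R(H^i_\m(T(\N))).$ Since
$\Phi_R(H^n_\m(S))\cong H^d_\m(R),$ Theorem \ref{T:Poly} yields the last
assertion. Together with Lemma \ref{L:Sim} it also yields (1).

If $\deg f=2$ and $n=2r,$ write $f=\sum_{i=1}^rx_iy_i$ and apply Theorem
\ref{T:Serre} to $\p=(x)$ and $\q=(y),$ for which $t=1.$ By Theorem
\ref{T:Main} the failure occurs at $i=2.$ The sheaf of $H^{r-1}_\p(R)$ is a
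$\mathcal D_X$-module, so (1) fails.

Let $\deg f\geqslant3.$ We show that (1) fails for $\mathcal M=\mathcal D_X.$ By
a theorem of H\"oring, Liu and Shao \cite[Theorem 1.4]{HLS22}, the tangent
bundle $\Theta$ of a smooth complex hypersurface of dimension at least $2$ and
degree at least $3$ is not pseudoeffective. Fix $j$ with $\chi(\OO_X(j))\neq0,$
and put $\mathcal G_t=(\Sym^t\Theta)(j).$ Then $H^0(\mathcal G_t)=0$ for
$t\gg0,$ since otherwise the tautological class on $\PP(\Theta)$ would be a
limit of effective classes. The restriction $\Theta'$ to $X$ of the tangent
bundle of $\PP^{n-1}$ is ample. So the exact sequence
$$0\to\Sym^t\Theta\to\Sym^t\Theta'\to(\Sym^{t-1}\Theta')(\deg f)\to0$$
shows that $H^a(\mathcal G_t)=0$ for $a\geqslant2$ and $t\gg0.$ For
$t\geqslant0$ the function $\chi(\mathcal G_t)$ is a polynomial in $t,$ and it
is nonzero at $t=0.$ Hence $H^1(\mathcal G_t)\neq0$ for $t\gg0.$

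Let $\mathcal D_t$ be the sheaf of operators of order at most $t.$ For $t\gg0$
we get exact sequences
$$0\to H^1(\mathcal D_{t-1}(j))\to H^1(\mathcal D_t(j))\to H^1(\mathcal G_t)
\to H^2(\mathcal D_{t-1}(j))\to H^2(\mathcal D_t(j))\to0.$$
The finite dimensions of the spaces $H^2(\mathcal D_t(j))$ do not increase, so
they stabilize. From then on the dimensions of the $H^1(\mathcal D_t(j))$
increase strictly. Therefore
$H^2_\m(\Gamma_*(\mathcal D_X))_j=H^1(X,\mathcal D_X(j))$ is nonzero for all
$j\gg0,$ whereas $H^d_\m(R)$ vanishes in large degrees.
\end{proof}

\end{document}
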